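\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Invariant sums of squares, equivariants,\\ and the Plancherel formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gatermann and Parrilo on sums of
squares that are invariant under a finite group. Their theorem expresses such
a polynomial through inner products of sum of squares matrices with fixed
matrices of invariants, one for each real irreducible representation. We apply
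the Fourier transform of the group to the polynomials being squared. The
columns of the transforms are equivariants, and the Plancherel formula, which
here reduces to counting fixed points, is already the required identity. The
proof needs neither positive semidefinite Gram matrices nor Schur's lemma. It
treats all types of real representations alike, and it gives a formula for the
sum of squares matrices.

\medskip\noindent
{\bf AMS Subject Classification:} 14P99, 13A50, 20C15, 90C22

\noindent
{\bf Keywords:} sums of squares, finite groups, equivariants, Fourier transform
\end{abstract}

\section{Introduction and preliminaries}
\label{sec:intro}

The most direct way of certifying that a real polynomial is nonnegative is to
write it as a sum of squares (SOS),
\[
f(\bx)=\sum_{k=1}^N p_k(\bx)^2,\qquad p_k\in\R[\bx]=\R[x_1,\ldots,x_n].
\]
In applications $f$ is often invariant under a finite group $G$, although the
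$p_k$ are not. One would then like a certificate that involves invariants only.

Gatermann and Parrilo \cite[Theorem 6.2]{GP} showed that there always is one, of
the form
\[
f=\sum_{i=1}^h\langle S_i,\Pi_i\rangle .
\]
The sum runs over the real irreducible representations of $G$, the matrices
$\Pi_i$ are determined by the action, and the $S_i$ are SOS matrices in the
primary invariants. Their proof encodes the $p_k$ in a positive semidefinite
Gram matrix, averages it over the group, and block diagonalizes it by Schur's
lemma in a symmetry adapted basis. The $S_i$ are then extracted by rearranging
Kronecker products.

The theorem and its variants have been proved several times since. Cimpri\v{c},
Kuhlmann and Scheiderer \cite[Section 2]{CKS} give a coordinate-free argument,
valid for compact groups, that stops at the decomposition into squares of
semi-invariants. Complex versions of the block decomposition appear in
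\cite[Section 7.2]{BGSV} and \cite[Section 4]{LdL}, and Blekherman and Riener
\cite[Section 4.1]{BR} give a real version for absolutely irreducible
representations. These proofs all work with an invariant Gram matrix or form.
Reflection groups are treated through the coinvariant algebra in
\cite{DGOV,DR}. Closest in spirit to the present note is the appendix of
Raymond, Saunderson, Singh and Thomas \cite{RSST}, which operates on the
individual $p_k$. There each $p_k$ is split into isotypic parts, and the
symmetrized products within and across components are analyzed in separate steps.

Our proof consists of one lemma on a finite sum over the group, followed by a
substitution. It differs from the earlier ones in the following respects:

\begin{description}
\item[No Gram matrix.] No positive semidefinite matrix is formed, averaged or
factored, and no inner product on the space of polynomials is needed.

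\item[No Schur lemma.] We do not decompose the polynomial ring, and we use no
symmetry adapted bases or orthogonality relations. It is enough to know that
the regular representation is a direct sum of irreducible ones.

\item[No cases.] Representations of real, complex and quaternionic type are
covered by the same computation, carried out over $\R$.

\item[Explicit matrices.] The $S_i$ are given in factored form, with factors
that depend linearly on the $p_k$.
\end{description}

The tools are classical. The Fourier transform on a finite group and its
Plancherel formula can be found in \cite{Serre,Terras}. The entries of the
transform used below are, up to scaling, the operators of
\cite[Section 2.7]{Serre}, which serve in \cite{GP,LdL} to construct symmetry
adapted bases. Squared norms of equivariants are a familiar source of invariant
sums of squares; see for instance \cite{Domokos,Rais}. Our contribution is the
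observation that transforming the $p_k$ themselves makes the whole block
diagonalization unnecessary. To our knowledge the theorem has not been proved
in this way before.

The note is organized as follows. Section~\ref{sec:equiv} defines the objects
that occur in the statement. Section~\ref{sec:fourier} contains the lemma, and
Section~\ref{sec:main} derives the theorem from it
(Theorem~\ref{thm:main}). In Section~\ref{sec:alg} we restate the proof as an
algorithm and carry it out for a representation of complex type. References to
numbered statements of \cite{GP} are to the arXiv version.

\section{Equivariants and sum of squares matrices}
\label{sec:equiv}

Let a finite group $G$ act linearly on $\R^n$, by $\bx\mapsto g\bx$. Let
$\vartheta_1,\ldots,\vartheta_h$ be its real irreducible representations, one
from each equivalence class, with $\vartheta_1$ trivial. As usual, $\vartheta_i$
is given by orthogonal $n_i\times n_i$ matrices. For two matrices of the same
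shape we put $\langle X,Y\rangle=\trace(X^TY)$.

Fix \emph{primary invariants} $\theta=(\theta_1,\ldots,\theta_n)$. These are
algebraically independent homogeneous invariants such that $\R[\bx]$ is a
finitely generated $\R[\theta]$-module. The \emph{equivariants} of type $i$ form
the $\R[\theta]$-module
\[
M_i=\{F\in\R[\bx]^{n_i}\mid F(g\bx)=\vartheta_i(g)F(\bx)\ \text{ for all } g\in G\}.
\]
Choose generators of this module, take them as the columns of a matrix $B_i$,
and set
\begin{equation}
B_i=[\,b^i_1,\ldots,b^i_{r_i}\,]\in\R[\bx]^{n_i\times r_i},\qquad
\Pi_i=B_i^TB_i .
\label{eq:Pi}
\end{equation}
The entries of $\Pi_i$ are invariant, because
$B_i(g\bx)=\vartheta_i(g)B_i(\bx)$ and $\vartheta_i(g)$ is orthogonal.

Our argument works for any generators. In \cite{GP} they are a basis, so that
$r_i$ is the rank of $M_i$. For completeness we recall why a basis exists. We
use the textbook fact that $\R[\bx]$ is a free $\R[\theta]$-module, which is the
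Cohen--Macaulay property of a polynomial ring
(\cite[Section 3]{Stanley}, \cite[Section 2.3]{Sturmfels}).

\begin{lemma}[\cite{Stanley,Worfolk}]
\label{lem:free}
The $\R[\theta]$-module $M_i$ has a finite homogeneous basis.
\end{lemma}

\noindent{\bf Proof:}
The module $P=\R[\bx]^{n_i}$ is free, of rank $s$ say. The map
$F\mapsto|G|^{-1}\sum_g\vartheta_i(g)F(g^{-1}\bx)$ is a degree-preserving
$\R[\theta]$-linear projection of $P$ onto $M_i$. Hence $P=M_i\oplus K$ with $K$
a graded submodule. Let $I\subset\R[\theta]$ be the ideal generated by the
$\theta_j$, and lift bases of $M_i/IM_i$ and $K/IK$ to homogeneous elements of
$M_i$ and $K$. By induction on the degree, these generate $M_i$ and $K$.
Together they are $\dim P/IP=s$ generators of $P$, so they are linearly
independent over the field $\R(\theta)$.
\hfill$\square$

\medskip
A homogeneous basis $\eta=(\eta_1,\ldots,\eta_t)$ of $M_1=\R[\bx]^G$ is a system
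of \emph{secondary invariants}. Thus an invariant $f$ has a unique expression
$\tilde f(\theta,\eta)=\sum_j\eta_j\tilde f_j(\theta)$. We write
$\Pi_i(\theta,\eta)$ for $\Pi_i$ with its entries expressed in this way.

\begin{definition}[\cite{GP}]
A symmetric matrix $S\in\R[\theta]^{r\times r}$ is an \emph{SOS matrix} if
$\by^TS\by$ is a sum of squares in $\R[\theta,\by]$, where
$\by=(y_1,\ldots,y_r)^T$ consists of further variables.
\end{definition}

\begin{example}
\label{ex:c4}
Let $C_4$ act on $\R^2$ through the rotation
$J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, as in
\cite[Example 6.4]{GP}. The three real irreducible representations send the
generator to $1$, $-1$ and $J$; the last is of complex type. Take
\[
\theta_1=x^2+y^2,\qquad\theta_2=x^2y^2,\qquad\eta_1=1,\qquad\eta_2=xy(x^2-y^2).
\]
The even polynomials have the $\R[\theta]$-basis $1,\eta_2,xy,x^2-y^2$, which
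gives $B_1=[\,1,\ \eta_2\,]$ and $B_2=[\,xy,\ x^2-y^2\,]$. The elements of $M_3$
are the vectors $(p(x,y),-p(-y,x))^T$ with $p$ odd, and the odd polynomials have
the basis $x,x^3,-y,-y^3$. Therefore $r_3=4$ and
\[
B_3=\begin{bmatrix}x&x^3&-y&-y^3\\ y&y^3&x&x^3\end{bmatrix},\qquad
\Pi_3=\begin{bmatrix}
\theta_1&\alpha&0&\eta_2\\
\alpha&\beta&-\eta_2&0\\
0&-\eta_2&\theta_1&\alpha\\
\eta_2&0&\alpha&\beta
\end{bmatrix},
\]
with $\alpha=\theta_1^2-2\theta_2$ and $\beta=\theta_1^3-3\theta_1\theta_2$.
\hfill$\diamondsuit$
\end{example}

\section{The Fourier transform along orbits}
\label{sec:fourier}

The group acts on $\R^{|G|}$ by left translation of the coordinates. This
\emph{regular representation} is orthogonal, so it splits as a direct sum of
irreducible ones. Let $c_i\geq0$ be the number of summands equivalent to
$\vartheta_i$; the values of the $c_i$ will not matter. The trace of a
permutation matrix is its number of fixed points, and translation by $g\neq e$
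has none. Hence
\begin{equation}
\sum_{i=1}^h c_i\trace\vartheta_i(g)=
\begin{cases}|G|&\text{if } g=e,\\ 0&\text{otherwise.}\end{cases}
\label{eq:trace}
\end{equation}
For $p\in\R[\bx]$ define the polynomial matrices
\begin{equation}
(\F_ip)(\bx)=\frac1{|G|}\sum_{g\in G}p(g^{-1}\bx)\,\vartheta_i(g),
\qquad i=1,\ldots,h.
\label{eq:fourier}
\end{equation}
They are the Fourier coefficients of the values of $p$ on the orbit of $\bx$.

\begin{lemma}
\label{lem:fourier}
For every $p\in\R[\bx]$, the columns of $\F_ip$ belong to $M_i$, and
\begin{equation}
\sum_{i=1}^h c_i\,\langle\F_ip,\F_ip\rangle=\frac1{|G|}\sum_{g\in G}p(g^{-1}\bx)^2 .
\label{eq:plancherel}
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
For $a\in G$, replacing $g$ by $ag$ in the sum for $(\F_ip)(a\bx)$ gives
$(\F_ip)(a\bx)=\vartheta_i(a)\,(\F_ip)(\bx)$. This is the first claim. Since
$\vartheta_i(g)^T=\vartheta_i(g^{-1})$, the left side of (\ref{eq:plancherel})
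equals
\[
\frac1{|G|^2}\sum_{g,a\in G}p(g^{-1}\bx)\,p(a^{-1}\bx)
\sum_{i=1}^h c_i\trace\vartheta_i(g^{-1}a).
\]
By (\ref{eq:trace}) the inner sum is $|G|$ for $a=g$, and zero otherwise.
\hfill$\square$

\section{Representing invariant sums of squares}
\label{sec:main}

By the lemma, the average of a square is a sum of squared norms of equivariants.
Expanding these in the generators gives the theorem.

\begin{theorem}[Gatermann and Parrilo \cite{GP}]
\label{thm:main}
Let $G$ be a finite group acting linearly on $\R^n$, with primary and secondary
invariants $\theta,\eta$, and let $\Pi_1,\ldots,\Pi_h$ be the matrices
(\ref{eq:Pi}), which do not depend on $f$. If $f\in\R[\bx]^G$ is a sum of squares
in $\R[\bx]$, then
\begin{equation}
\tilde f(\theta,\eta)=\sum_{i=1}^h\bigl\langle S_i(\theta),\Pi_i(\theta,\eta)\bigr\rangle
\label{eq:main}
\end{equation}
for some SOS matrices $S_i\in\R[\theta]^{r_i\times r_i}$.
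\end{theorem}

\noindent{\bf Proof:}
Let $f=\sum_kp_k^2$. The columns of $\F_ip_k$ lie in $M_i$, so
$\F_ip_k=B_iU_{ik}$ for some $U_{ik}\in\R[\theta]^{r_i\times n_i}$. Put
\begin{equation}
S_i=c_i\sum_kU_{ik}U_{ik}^T .
\label{eq:S}
\end{equation}
This is an SOS matrix, as $\by^TS_i\by=c_i\sum_k\|U_{ik}^T\by\|^2$. The
invariance of $f$ and (\ref{eq:plancherel}) give
\[
f=\sum_k\frac1{|G|}\sum_{g\in G}p_k(g^{-1}\bx)^2
=\sum_{i,k}c_i\,\langle B_iU_{ik},B_iU_{ik}\rangle
=\sum_{i=1}^h\langle S_i,B_i^TB_i\rangle .
\]
Both sides of (\ref{eq:main}) are linear in $\eta$ and represent the same
invariant, so they are equal.
\hfill$\square$

\begin{remark}
\label{rem:converse}
The converse holds as well. The polynomial $\langle S_i,\Pi_i\rangle$ is the sum
of the values of $\by^TS_i\by$ at the rows of $B_i$. If $S_i$ is an SOS matrix,
it is therefore a sum of squares of polynomials in $\theta$ and the entries of
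$B_i$.
\end{remark}

\begin{remark}
The degree bounds of \cite{GP} can be read off from (\ref{eq:S}). Let the
$b^i_\nu$ be a homogeneous basis, give $\theta_j$ the weight $\deg\theta_j$, and
let $\deg f=2d$. Leading forms of squares cannot cancel, so every $p_k$, and
hence every $\F_ip_k$, has degree at most $d$. Row $\nu$ of $U_{ik}$ then has
weighted degree at most $d-\deg b^i_\nu$. Consequently $(S_i)_{\mu\nu}$ has
weighted degree at most $2d-\deg b^i_\mu-\deg b^i_\nu$.
\end{remark}

\section{The algorithm}
\label{sec:alg}

The proof turns any SOS decomposition of $f$, symmetric or not, into one of the
form (\ref{eq:main}). It takes no square roots and solves no semidefinite
program.

\medskip
\noindent{\bf Algorithm} (Conversion of a certificate)

\noindent{\bf Input:} the data $\vartheta_i,c_i,B_i$ of the action, and
polynomials $p_k$ with $f=\sum_kp_k^2$ invariant.
\begin{enumerate}
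\item Compute the matrices $\F_ip_k$ from (\ref{eq:fourier}).
\item Solve the linear equations $B_iU_{ik}=\F_ip_k$ for $U_{ik}$ over $\R[\theta]$.
\item Form $S_i$ as in (\ref{eq:S}).
\end{enumerate}
\noindent{\bf Output:} SOS matrices $S_i$ satisfying (\ref{eq:main}).

\medskip
\noindent{\bf Example~\ref{ex:c4} continued:}
Here $c_1=c_2=c_3=1$. With $q=x^2+xy-y^2$, consider
\[
f=x^6+2x^5y-2xy^5+y^6=(xq)^2+(yq)^2,\qquad
\tilde f=\theta_1^3-3\theta_1\theta_2+2\theta_1\eta_2 .
\]
For odd $p$ we have $\F_1p=\F_2p=0$ and
$\F_3p=\frac12\bigl(p(x,y)I_2+p(y,-x)J\bigr)$. The first two steps give
\[
\F_3(xq)=\frac q2\begin{bmatrix}x&y\\-y&x\end{bmatrix}=\frac12B_3\,[\,u,\ v\,],
\qquad
\F_3(yq)=\frac q2\begin{bmatrix}y&-x\\x&y\end{bmatrix}=\frac12B_3\,[\,v,\ -u\,],
\]
where $u=(-\theta_1,2,-\theta_1,1)^T$ and $v=(\theta_1,-1,-\theta_1,2)^T$. Hence
\[
\tilde f=\bigl\langle\tfrac12(uu^T+vv^T),\,\Pi_3\bigr\rangle .
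\]

In \cite[Example 6.4]{GP} only the first two columns of $B_3$ are listed. They
do not generate $M_3$, and $f$ has no representation with the resulting
$2\times2$ block of $\Pi_3$. Indeed, by Remark~\ref{rem:converse} the terms with
$\Pi_1$ and $\Pi_2$ are sums of squares of even polynomials. They must vanish,
since only cubic forms can be squared in an SOS decomposition of a sextic form.
The $2\times2$ block does not involve $\eta_2$, whereas $\tilde f$ does. This
concerns the example alone; the theorem holds as stated, with $r_3=4$.
\hfill$\diamondsuit$

\end{document}
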